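\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ap}{\operatorname{Ap}}
\newcommand{\eps}{\varepsilon}

\title{The Golod property and Poincar\'e series of\\ numerical semigroup rings with embedding dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which numerical semigroup rings with embedding dimension four are Golod. Such a ring fails to be Golod exactly when the Ap\'ery sets of two generators have a unique maximal common element, or when the semigroup belongs to an explicit family extending Bresinsky's symmetric semigroups. We also find the Tor algebra and the Poincar\'e series whenever there are at least seven minimal relations: exactly three classes occur. Finally, Avramov's conjecture that rings of class $\mathbf G$ are Gorenstein, which fails in general, holds for monomial curves.
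\end{abstract}

\section{Introduction}

Let $S=\langle n_1,\dots,n_e\rangle\subseteq\N$ be a \emph{numerical semigroup}, given by its minimal generators, so that $e=e(S)$ is its \emph{embedding dimension}. Write $s\le_S s'$ if $s'-s\in S$. The \emph{Ap\'ery set} of a generator $n_i$ is
$$\Ap(S,n_i)=\{s\in S\mid s-n_i\notin S\}.$$
The number of its $\le_S$-maximal elements is the \emph{type} $t(S)$, and $S$ is \emph{symmetric} if $t(S)=1$. The number of relations in a minimal presentation of $S$ is denoted $\eta(S)$. We refer to \cite{RGS} for these notions.

Fix a field $\Bbbk$, and let $R=\Bbbk[[\xi^s\mid s\in S]]$ and $x_i=\xi^{n_i}$. The \emph{Poincar\'e series} of $R$ is
$$P_R(\lambda)=\sum_{i\ge0}\dim_\Bbbk\operatorname{Tor}^R_i(\Bbbk,\Bbbk)\,\lambda^i .$$
The \emph{Tor algebra} $A=\bigoplus A_i$ of $R$ is the homology of the Koszul complex on $x_1,\dots,x_e$. Serre showed that $P_R(\lambda)$ is bounded coefficientwise by $(1+\lambda)^e/(1-\sum_{i\ge1}\dim A_i\,\lambda^{i+1})$, and $R$ is called \emph{Golod} if equality holds.

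If $e(S)\le3$, then $R$ is a complete intersection or a Golod ring by a theorem of Scheja \cite{Scheja}, so $P_R$ is known. For larger embedding dimension $P_R$ need not even be rational \cite{FR}. The first unsettled case is $e(S)=4$, where $R$ has codepth three and the following classification applies. Put
$$p=\dim A_1A_1,\qquad q=\dim A_1A_2,\qquad r=\operatorname{rank}\big(A_2\to\operatorname{Hom}(A_1,A_3)\big).$$

\begin{thm}\label{thm_classes}
\textup{\cite{AKM,Weyman}, \cite[Section 1 and Theorem 2.1]{Avramov}} If $e(S)=4$, then $R$ belongs to one of the classes $\mathbf C(3)$, $\mathbf T$, $\mathbf B$, $\mathbf G(r)$ with $r\ge2$, or $\mathbf H(p,q)$, for which $(p,q,r)$ equals $(3,1,3)$, $(3,0,0)$, $(1,1,2)$, $(0,1,r)$ and $(p,q,q)$, respectively. The ring $R$ is Golod if and only if $p=q=0$. If $R$ is of class $\mathbf H(p,q)$, then
\begin{equation}\label{eq_poincare}
P_R(\lambda)=\frac{(1+\lambda)^3}{1-\lambda-(\eta(S)-1)\lambda^2-(t(S)-p)\lambda^3+q\lambda^4}.
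\end{equation}
\end{thm}

This theorem does not say to which class a given semigroup belongs, or which classes contain a semigroup ring. For arbitrary local rings, Avramov \cite{Avramov} asked which classes are realized with given Betti numbers (see \cite{CVW}), and conjectured that rings of class $\mathbf G$ are Gorenstein. Christensen and Veliche \cite{CV} disproved the conjecture. We study the corresponding problem for monomial curves.

\begin{prob}\label{problem}
For which numerical semigroups with $e(S)=4$ is $R$ Golod? Which classes occur when it is not?
\end{prob}

The earlier results known to us concern special families. The closest one is due to Gasharov, Peeva and Welker \cite{GPW}: $R$ is Golod if its defining ideal is generic in the sense of \cite{PS}, that is, generated by binomials involving all the variables. The Golod property of semigroup rings of Sally type is studied in \cite{BJK}, and Theorem \ref{thm_classes} is applied to semigroups with arithmetic pseudo-Frobenius numbers in \cite{KM}. For monomial ideals in three variables, a Golod criterion was found by Dao and De Stefani \cite{DDS}.

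To state our answer, let $L=\{u\in\Z^4\mid\sum u_in_i=0\}$, let $e_1,\dots,e_4$ be the standard basis of $\Z^4$, and read indices modulo $4$. We call $S$ \emph{cyclic} if, after renumbering its generators, there are positive integers $N$, $b_1,\dots,b_4$, $d_1,\dots,d_4$ such that $L$ is generated by
\begin{equation}\label{eq_cyclic}
\delta=(d_1,-d_2,d_3,-d_4)\quad\text{and}\quad \rho_i=(b_i+Nd_i)e_i-Nd_{i+1}e_{i+1}-b_{i+2}e_{i+2}\quad(1\le i\le4).
\end{equation}
In this language, Bresinsky's structure theorem gives the following.

\begin{thm}\label{thm_bresinsky}
\textup{\cite{Bresinsky}} If $S$ is symmetric and $e(S)=4$, then either $\eta(S)=3$, or $\eta(S)=5$ and $S$ is cyclic with $N=1$.
\end{thm}

Our main theorem answers the first question of Problem \ref{problem} completely.

\begin{thm}\label{thm_main}
Let $e(S)=4$. Then $R$ is not Golod if and only if one of the following two mutually exclusive conditions holds:
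\begin{itemize}
\item[\textup{(a)}] for some $k\ne l$, the set $\Ap(S,n_k)\cap\Ap(S,n_l)$ has a unique $\le_S$-maximal element;
\item[\textup{(b)}] $S$ is cyclic.
\end{itemize}
Condition \textup{(a)} is equivalent to $p>0$. In case \textup{(b)}, $R$ is of class $\mathbf G(5)$ if $S$ is symmetric, and of class $\mathbf H(0,1)$ otherwise.
\end{thm}

\begin{cor}\label{cor_avramov}
If $e(S)=4$ and $R$ is of class $\mathbf G(r)$, then $R$ is Gorenstein and $r=5$.
\end{cor}

The next theorem answers the second question for all but finitely many pairs $(\eta(S),t(S))$.

\begin{thm}\label{thm_large}
Let $e(S)=4$, and suppose that $\eta(S)\ge7$ or $t(S)\ge5$. Then $R$ is of class $\mathbf H(1,0)$ in case \textup{(a)}, of class $\mathbf H(0,1)$ in case \textup{(b)}, and of class $\mathbf H(0,0)$ otherwise. In particular, $P_R$ is given by \eqref{eq_poincare}. All three classes occur, the first two with $\eta(S)$ arbitrarily large.
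\end{thm}

Section \ref{sec_koszul} describes $A$ simplicially and shows that $A_1A_1$ is detected by the six intersections of two Ap\'ery sets. Section \ref{sec_pairs} examines the shapes of these intersections. Section \ref{sec_products} determines when $A_1A_2\neq0$. In Section \ref{sec_proofs} we prove the results above and give examples. We end with Problem \ref{problem_small}.

\section{Koszul homology and Ap\'ery sets}\label{sec_koszul}

From now on $e(S)=4$. In this section we fix notation and relate the invariant $p$ to condition (a) (Proposition \ref{prop_p}).

\subsection{Monomials}

A \emph{monomial} is an element $\xi^s$ with $s\in\Z$. A \emph{factorization} of $s$, or of $\xi^s$, is a vector $u\in\N^4$ with $\sum u_in_i=s$. Divisibility and ideals always refer to $R$. Thus a monomial lies in $(x_i)$ exactly when it has a factorization involving $x_i$, and it lies in $(x_i,x_j)$ exactly when it lies in $(x_i)$ or in $(x_j)$. The letters $x,y,z,w$ denote $x_1,\dots,x_4$ in some order.

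Let $x^a=y^b$ be the relation with $a,b>0$ coprime. We write $T_{xy}$ for the complete subring of $R$ generated by $x$ and $y$, and we put $\Phi_{xy}=x^{a-1}/y=y^{b-1}/x$. Since semigroups with two generators are symmetric,
\begin{equation}\label{eq_sylvester}
\text{for every $\sigma=x^iy^j$ with $i,j\in\Z$, exactly one of $\sigma$ and $\Phi_{xy}/\sigma$ lies in $T_{xy}$.}
\end{equation}

\subsection{The simplicial description}

The Koszul complex $K$ of the graded ring $\Bbbk[S]$ also has homology $A$, so $A$ is graded by $S$. We recall its description from \cite{BH97,CM}. For $s\in S$ let
$$\Delta_s=\Big\{F\subseteq\{1,2,3,4\}\ \Big|\ s-\sum_{i\in F}n_i\in S\Big\}.$$
Let $\Lambda$ be the exterior algebra on $\eps_1,\dots,\eps_4$, with the differential $\partial\eps_i=1$. If $\eps_i$ is identified with the $i$th Koszul variable divided by $x_i$, then the component $K_s$ becomes the subcomplex of $\Lambda$ spanned by the faces of $\Delta_s$. Hence $(A_i)_s=\widetilde H_{i-1}(\Delta_s;\Bbbk)$, and the product $K_s\times K_{s'}\to K_{s+s'}$ is the product of $\Lambda$.

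For $\{i,j,k,l\}=\{1,2,3,4\}$, put $R_{ij}=R/(x_k,x_l)$. This is an Artinian ring of embedding dimension two, with basis $\{\xi^s\mid s\in\Ap(S,n_k)\cap\Ap(S,n_l)\}$. Its socle is spanned by the $\le_S$-maximal elements of this basis. We call $\{x_i,x_j\}$ a \emph{Gorenstein pair} if $R_{ij}$ is Gorenstein, or equivalently, as the codimension is two, a complete intersection. Condition (a) says that a Gorenstein pair exists.

Let $B^{ij}$ be the Koszul homology of $R_{ij}$ with respect to $x_i,x_j$. Reducing modulo $x_k,x_l$ and sending the corresponding two Koszul variables to zero gives an algebra homomorphism $\pi_{ij}:A\to B^{ij}$.

\begin{lemma}\label{lemma_injective}
The map $(\pi_{ij}):A_2\to\bigoplus_{i<j}B_2^{ij}$ is injective.
\end{lemma}

\begin{proof}
Let $c=\sum_{i<j}c_{ij}\eps_i\eps_j$ be a cycle in $K_s$. The Koszul complex on two elements has no boundaries in degree two. So $\pi_{ij}$ does not kill the class of $c$ precisely when $c_{ij}\neq0$ and $\xi^{s-n_i-n_j}\notin(x_k,x_l)$. The last condition means that the edge $\{i,j\}$ lies in no triangle of $\Delta_s$.

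If all the maps $\pi_{ij}$ kill the class of $c$, then $c$ is supported on the union of the triangles of $\Delta_s$. A nonempty union of facets of a tetrahedron is a disc or a sphere, so $c$ is a boundary.
\end{proof}

\begin{prop}\label{prop_p}
We have $p>0$ if and only if there is a Gorenstein pair. Moreover, $p$ is at most the number of Gorenstein pairs.
\end{prop}

\begin{proof}
The first Koszul homology is the space of minimal generators of the defining ideal, and the defining ideal of $R$ maps onto that of $R_{ij}$. Hence $\pi_{ij}(A_1)=B_1^{ij}$ and $\pi_{ij}(A_1A_1)=B_1^{ij}B_1^{ij}$. By Wiebe's criterion \cite[Section 2.3]{BH}, an Artinian local ring of embedding dimension two is a complete intersection if and only if the square of its first Koszul homology is nonzero. In that case the square has dimension one. Now apply Lemma \ref{lemma_injective}.
\end{proof}

\section{Gorenstein pairs}\label{sec_pairs}

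We divide Gorenstein pairs into two kinds. Pairs of the first kind force $\eta(S)$ and $t(S)$ to be small (Proposition \ref{prop_rectangular}). In their absence there is at most one Gorenstein pair (Proposition \ref{prop_onepair}).

\subsection{Rectangular pairs}

We call $\{x,y\}$ a \emph{rectangular pair} if, possibly after interchanging $x$ and $y$, there are $a,b\ge1$ with
\begin{equation}\label{eq_rect}
x^a\in(y,z,w),\qquad y^b\in(z,w),\qquad x^{a-1}y^{b-1}\notin(z,w).
\end{equation}
The name follows the rectangular Ap\'ery sets of \cite{DMS}.

\begin{prop}\label{prop_rectangular}
A rectangular pair is Gorenstein. If one exists, then $\eta(S)\le6$ and $t(S)\le4$.
\end{prop}

\begin{proof}
By \eqref{eq_rect} we have $x^{a-1}\notin(y,z,w)$ and $y^{b-1}\notin(z,w)$. Hence
$$x^a=y^\alpha z^\beta w^\gamma,\qquad y^b=x^{\alpha'}z^{\beta'}w^{\gamma'}$$
with nonnegative exponents and $(\beta',\gamma')\ne(0,0)$. If $\alpha,\alpha'>0$, the product of these relations gives $x^{a-1}y^{b-1}\in(z,w)$. So, interchanging $x$ and $y$ if necessary, we may assume $\alpha'=0$.

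The ring $R/(z,w)$ is a quotient of $\Bbbk[X,Y]/(X^a-Y^\alpha,Y^b)$ if $\beta=\gamma=0$, and of $\Bbbk[X,Y]/(X^a,Y^b)$ otherwise. These are complete intersections with socle $X^{a-1}Y^{b-1}$. As the socle survives, the quotient map is an isomorphism. Thus the pair is Gorenstein, and the monomials $x^iy^j$ with $(i,j)$ in the box $\mathcal B=\{0,\dots,a-1\}\times\{0,\dots,b-1\}$ are distinct and lie outside $(z,w)$.

Order the coordinates as $x,y,z,w$, and let $\Pi\subseteq L$ be spanned by $(a,-\alpha,-\beta,-\gamma)$ and $(0,b,-\beta',-\gamma')$. Each $u\in\Z^4$ is congruent modulo $\Pi$ to a unique $[u]\in\mathcal B\times\Z^2$. Let $\nu(u)\in\Z^2$ consist of the last two coordinates of $[u]$, and put
$$D(u,l)=\nu(u+l)-\nu(u)\qquad\text{for }l\in L\setminus\Pi.$$
By the previous paragraph, $D(u,l)$ has one positive and one negative coordinate.

We claim that these signs do not depend on $u$. Raising the $x$-coordinate of a vector by one changes $\nu$ by $0$ or by $(\beta,\gamma)+k(\beta',\gamma')$ with $k\ge0$. Raising the $y$-coordinate by one changes $\nu$ by $0$ or by $(\beta',\gamma')$. In each case any two possible changes are comparable coordinatewise, and the other two coordinates of $u$ do not affect $D(u,l)$. So a unit step in $u$ changes $D(u,l)$ by a vector in $\N^2\cup(-\N^2)$. Such a change cannot turn the signs $(+,-)$ into $(-,+)$, which proves the claim.

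Call $l$ positive if $D(u,l)$ has signs $(+,-)$. Since $D(u,l+l')=D(u+l,l')+D(u,l)$, this makes $L/\Pi$ a totally ordered group. It is finitely generated of rank one, so it is generated by a positive element $\tau\in L$. Along the sequence $\nu(u+k\tau)$, $k\in\Z$, the first coordinate strictly increases and the second strictly decreases.

Every $u\in\N^4$ can be turned into $[u]\in\N^4$ by the two relations above, and the set $\{k\mid[u+k\tau]\in\N^4\}$ is an interval. Hence $S$ is presented by these two relations together with the relations given by the vectors $v=[u+\tau]-[u]$. Each such $v$ lies in $\tau+\Pi$ and has $|v_x|<a$ and $|v_y|<b$. There are at most two choices for $v_x$ and, for each of them, at most two choices for $v_y$, and these determine $v$. Therefore $\eta(S)\le6$.

Finally, $t(S)$ is the number of monomials $F\notin R$ with $Fx_i\in R$ for all $i$. Let $F$ be one of them. Since $Fz,Fw\in R$, the monotonicity above shows that $F$ has an exponent vector $u=[u]$ such that the $z$-coordinate of $u$ and the $w$-coordinate of $u+v=[u+\tau]$ both equal $-1$. Conversely, a monomial with such an exponent vector is not in $R$. The point $(u_x,u_y)$ lies in the rectangle $\mathcal B\cap(\mathcal B-(v_x,v_y))$. As $Fx,Fy\in R$, it is the largest point of this rectangle. So $v$ determines $F$, and $t(S)\le4$.
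\end{proof}

\subsection{Non-rectangular pairs}

\begin{lemma}\label{lemma_nonrect}
Let $\{x,y\}$ be a Gorenstein pair that is not rectangular, and let $x^a=y^b$ with $a,b$ coprime. Then $x^a\notin(z,w)$, and there is a monomial $\mu\in xyT_{xy}\cap T_{zw}$ such that $T_{xy}\cap(z,w)=\mu T_{xy}$. In particular, $\Phi_{xy}\mu\notin(z,w)$.
\end{lemma}

\begin{proof}
Write $R/(z,w)=\Bbbk[X,Y]/J$. The ideal $J$ is generated by $X^a-Y^b$ and monomials, and it is a complete intersection. If $x^a\in(z,w)$, then $J$ is a monomial ideal. It is then generated by two pure powers, and the pair is rectangular. So $x^a\notin(z,w)$.

The homogeneous elements of $J$ of smaller $S$-degree than $X^a$ are multiples of monomials, and none of them divides $X^a$ or $Y^b$. Hence $X^a-Y^b$ is a minimal generator of $J$, and $T_{xy}\cap(z,w)$ is generated by one monomial $\mu$. If $\mu$ were a power of $x$ or of $y$, the pair would be rectangular. So $\mu\in xyT_{xy}$. Since $\mu/x$ and $\mu/y$ are not in $(z,w)$, a factorization of $\mu$ involving $z$ or $w$ involves neither $x$ nor $y$. Thus $\mu\in T_{zw}$. The last assertion follows from \eqref{eq_sylvester}.
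\end{proof}

\begin{prop}\label{prop_onepair}
If there is no rectangular pair, then there is at most one Gorenstein pair.
\end{prop}

\begin{proof}
Suppose that $\{x,y\}$ and $\{x,z\}$ are Gorenstein. By Lemma \ref{lemma_nonrect}, some power of $x$ lies in $(y)$ but not in $(z)$, and another lies in $(z)$ but not in $(y)$. This is impossible, since one of these powers divides the other.

Suppose that $\{x,y\}$ and $\{z,w\}$ are Gorenstein. Let $T$, $\Phi=x^{a-1}/y$, $\mu$ and $T'$, $\Phi'=z^{c-1}/w$, $\mu'$ be the data attached to the two pairs. By Lemma \ref{lemma_nonrect}, $\mu\in\mu'T'$ and $\mu'\in\mu T$, so $\mu=\mu'$. As $\{x,z\}$ is not rectangular, $x^{a-1}z^{c-1}\in(y,w)$. Both $y$ and $w$ divide $\mu$, hence $\Phi\Phi'\mu\in R$. Write $\Phi\Phi'\mu=mm'$ with monomials $m\in T$ and $m'\in T'$, and put
$$\sigma=\Phi\mu/m=m'/\Phi'.$$
Let $k$ be the least integer with $\sigma_0=\sigma\mu^k\in T$. Then $\sigma_0\notin(z,w)$. If $\sigma_0\ne1$, then $\sigma_0\notin T'$, so $\Phi'\in\sigma_0T'\subseteq(x,y)$ by \eqref{eq_sylvester}. This contradicts $\Phi'\mu\notin(x,y)$. Hence $\sigma=\mu^{-k}$. Now $m'=\Phi'\mu^{-k}\in T'$ forces $k<0$, while $m=\Phi\mu^{k+1}\in T$ forces $k\ge0$, a contradiction.
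\end{proof}

\section{The product $A_1A_2$}\label{sec_products}

A nonzero element of $A_1A_2$ will split the four generators into two groups. Subsection \ref{subsec_pure} treats splittings of type $(1,3)$. Subsection \ref{subsec_cyclic} treats splittings of type $(2,2)$, which lead to cyclic semigroups. The two cases are combined in Proposition \ref{prop_q}.

\subsection{Relations with a pure power}\label{subsec_pure}

\begin{lemma}\label{lemma_pure}
Let $x^a=y^\alpha z^\beta w^\gamma$ with $a\ge1$ and $\alpha,\beta,\gamma\in\N$. Suppose that $G$ is a monomial such that $Gy,Gz,Gw\in R$ and $F=x^{a-1}G\notin R$. Then $S$ is symmetric or there is a rectangular pair.
\end{lemma}

\begin{proof}
We have $G\notin R$, $Fy\notin(y)$, $Fz\notin(z)$ and $Fw\notin(w)$. In particular,
\begin{equation}\label{eq_critical}
x^{a-1}\notin(y,z,w).
\end{equation}
If $\alpha>0$, then $Gy\notin(x,y)$, because $F=(Gy/x)(x^a/y)$. The same holds for $z$ and $w$. Note also that in any factorization we can make the exponent of $x$ smaller than $a$ without lowering the other exponents.

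\medskip
\emph{Case 1: at least two of $\alpha,\beta,\gamma$ are positive}, say $\alpha,\beta>0$. We can write
$$Gy=z^mw^h,\qquad Gz=y^{b-1}w^{h'},\qquad Gw=x^iy^{j-1}z^{m'}$$
with nonnegative exponents and $i<a$. Interchanging $y$ and $z$ if necessary, assume $h\ge h'$. Then $y^b=z^{m+1}w^{h-h'}\in(z)$. The monomial $u=x^{a-1}y^{b-1}$ divides $Fz$, so $u\notin(z)$. If $u\notin(w)$, then $\{x,y\}$ is rectangular.

So suppose $u=x^{k_1}y^{k_2}w^{k_4}$ with $k_1<a$ and $k_4>0$. By \eqref{eq_critical}, $k_2<b-1$, and hence $w^{k_4}\in(y)$. Since $w^h$ divides $Fy$, we get $k_4>h$. Since $x^{a-1}y^{j-1}$ divides $Fw$ and $u\in(w)$, we get $j<b$. Thus $w^{h+1}$ and $x^iy^j$ both divide $u$, so neither lies in $(z)$. The identity $z^mw^{h+1}=Gyw=x^iy^jz^{m'}$ now forces $m=m'$. Comparing also the two expressions for $Gzw$, we obtain
\begin{equation}\label{eq_pure1}
w^{h+1}=x^iy^j,\qquad y^{b-j}w^{h'+1}=x^iz^{m+1},
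\end{equation}
and multiplying the second relation by $x^{a-i}$ gives
\begin{equation}\label{eq_pure2}
x^{a-i}y^{b-j}w^{h'+1}=y^\alpha z^{\beta+m+1}w^\gamma .
\end{equation}

Suppose that $i=0$ or $\alpha\ge b-j$. Then $x^{a-i}w^{h'+1}\in(z)$, by $\beta>0$ or by \eqref{eq_pure2}, respectively. By \eqref{eq_pure1}, a monomial of $R$ outside $(z)$ can be written as $x^{l_1}y^{l_2}w^{l_4}$ with $l_4\le h$. Necessarily $l_1<a$ and $l_2<b$, and if $l_4>h'$, then $l_1<a-i$ and $l_2<b-j$. In either case the monomial divides
$$Fz=x^{a-1}y^{b-1}w^{h'}=x^{a-1-i}y^{b-1-j}w^{h'+h+1}.$$
So the Ap\'ery set of $z$ has a unique maximal element, and $S$ is symmetric.

Suppose that $i>0$ and $\alpha<b-j$. Then $Fw=x^{i-1}y^{\alpha+j-1}z^{\beta+m}w^\gamma$, so $\gamma=0$ and $z^{\beta+m}\notin(w)$. By \eqref{eq_pure2}, $z^{\beta+m+1}\in(y)$. The monomial $v=x^{a-1}w^h$ divides $Fy$, so $v\notin(y)$. If $v\in(z)$, then $v=x^{k_1}z^{k_3}w^{k_4}$ with $k_1<a$ and $0<k_3\le\beta+m$. By \eqref{eq_critical}, $k_4<h$, so $z^{k_3}\in(w)$, a contradiction. Hence $v\notin(y,z)$. As $x^a,w^{h+1}\in(y)$, the pair $\{x,w\}$ is rectangular.

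\medskip
\emph{Case 2: only one of $\alpha,\beta,\gamma$ is positive}, say $x^a=y^\alpha$. By \eqref{eq_critical}, $a$ and $\alpha$ are coprime. Put $T=T_{xy}$ and $\Phi=x^{a-1}/y$. We have $Gy=z^mw^h\notin(x,y)$ for some $m,h\in\N$. Factorizing $Gz$ and $Gw$, we find monomials $\mu,\mu'\in yT$ and $h',m'\in\N$ with
\begin{equation}\label{eq_pure3}
z^{m+1}w^h=\mu w^{h'},\qquad z^mw^{h+1}=\mu' z^{m'}.
\end{equation}
Then $Fz=\Phi\mu w^{h'}$ and $Fw=\Phi\mu' z^{m'}$. If $h\le h'$ and $m\le m'$, then $z^{m+1},w^{h+1}\in(y)$, so $\{z,w\}$ is rectangular.

By symmetry, we may therefore assume $h>h'$, so that $\mu\in(w)$. Since $\Phi\mu'\notin(w)$, we have $\Phi\mu'/\mu\notin T$, and \eqref{eq_sylvester} gives $\mu/\mu'\in T$. Dividing the relations \eqref{eq_pure3} yields $z^{m'+1}=(\mu/\mu')w^{h'+1}\in(w)$. The monomial $v=x^{a-1}z^{m'}$ divides $Fw$, so $v\notin(w)$.

Suppose $v\in(y)$, say $v=x^{k_1}y^{k_2}z^{k_3}$ with $k_2>0$. By \eqref{eq_critical}, $k_3<m'$. The monomial $\sigma=z^{m'-k_3}$ is a product of integer powers of $x$ and $y$. By \eqref{eq_sylvester}, either $\sigma/\mu\in T$ or $\Phi\mu/\sigma\in T$. The first gives $v\in(w)$ and the second gives $Fz\in(z)$, and both are false. Hence $v\notin(y,w)$, and $\{x,z\}$ is rectangular.
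\end{proof}

\subsection{Cyclic semigroups}\label{subsec_cyclic}

Let $b_i,c_i$ be positive integers, and put
$$a_i=b_i+c_i,\qquad \sigma_i=a_ie_i+b_{i+1}e_{i+1},\qquad \rho_i=\sigma_i-\sigma_{i+1}=a_ie_i-c_{i+1}e_{i+1}-b_{i+2}e_{i+2}.$$
For $c_i=Nd_i$ this agrees with \eqref{eq_cyclic}. Let $L'$ be the group spanned by the $\rho_i$. It contains $\rho_1+\rho_3=(c_1,-c_2,c_3,-c_4)$. Call a vector \emph{effective} if it lies in $\N^4+L'$, and put
$$\theta=(a_1-1,\ a_2-1,\ -1,\ c_4-1)=\sigma_1+(0,c_2,0,c_4)-(1,1,1,1).$$
The next lemma expresses the symmetry of Bresinsky's semigroups \cite{Bresinsky} without assuming that $\Z^4/L'$ is torsion-free. The first half of the proof is the usual extremal argument from chip-firing (cf.\ \cite{BN}).

\begin{lemma}\label{lemma_duality}
For every $u\in\Z^4$, exactly one of $u$ and $\theta-u$ is effective.
\end{lemma}

\begin{proof}
We first show that $\theta$ is not effective. The $j$th coordinate of $\theta+\sum k_i\rho_i$ is
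$$\theta_j+c_j(k_j-k_{j-1})+b_j(k_j-k_{j-2}).$$
Let $j$ be the first index in the list $3,4,1,2$ at which $k_j$ is minimal. In each of the four cases this coordinate is at most $-1$. So $u$ and $\theta-u$ are not both effective.

Suppose that $u$ is not effective. Using $\rho_3$ and $\rho_1$, we see that a large multiple of $e_3$ is congruent modulo $L'$ to a vector with positive coordinates. So there is a least $k\ge1$ such that $u+ke_3$ is effective. Every $v\in\N^4$ congruent to $u+ke_3$ has $v_3=0$. Subtracting multiples of $\rho_4$, choose such a $v$ with $v_4<a_4$.

The vectors $v-\rho_1$, $v-\rho_2$, $v+\rho_3$ and $v+\rho_1+\rho_3$ have positive third coordinate, so they are not in $\N^4$. Hence $v_1<a_1$ and $v_2<a_2$, and if $v_4\ge c_4$, then $v_1<b_1$ and $v_2<c_2$. Therefore $v$ is bounded coordinatewise by one of
$$\theta+e_3=(a_1-1,a_2-1,0,c_4-1),\qquad \theta+e_3+\rho_4=(b_1-1,c_2-1,0,a_4+c_4-1).$$
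It follows that $\theta-u\equiv(\theta+e_3-v)+(k-1)e_3$ is effective.
\end{proof}

We call $(s_1,s_2)$ a \emph{cyclic couple} if, after renumbering the generators:
\begin{itemize}
\item $s_1>0$ has factorizations $(d_1,0,d_3,0)$ and $(0,d_2,0,d_4)$, where $d_i\in\N$;
\item $s_2$ has factorizations $\sigma_1,\dots,\sigma_4$ as above, and $\{1,3\},\{2,4\}\notin\Delta_{s_2}$;
\item $s_1+s_2$ has no factorization with all coordinates positive.
\end{itemize}
These conditions are invariant under the shift $i\mapsto i+1$.

\begin{lemma}\label{lemma_couple}
If a cyclic couple exists, then it is unique, $S$ is cyclic, and there is no Gorenstein pair.
\end{lemma}

\begin{proof}
\emph{Step 1: the $\sigma_i$ are the only factorizations of $s_2$.} A factorization $u$ is supported on two consecutive indices, say $1$ and $2$. We have $u_1\le a_1$ and $u_2\le a_2$, since otherwise $u-\rho_1$ or $u-\rho_2$ would give a forbidden edge of $\Delta_{s_2}$. If $u\ne\sigma_1$, then $u_1<a_1$, and the factorization $\sigma_1+\sigma_2-u$ gives the edge $\{1,3\}$, a contradiction.

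Consequently, the only factorizations of $x_i^{a_i}$ are those appearing in
\begin{equation}\label{eq_rows}
x_i^{a_i}=x_{i+1}^{c_{i+1}}x_{i+2}^{b_{i+2}},
\end{equation}
and $x_i^{a_i-1}$ has only one factorization.

\emph{Step 2.} Call $v\in\N^4$ \emph{balanced} if $x_1^{v_1}x_3^{v_3}=x_2^{v_2}x_4^{v_4}$. The vectors $c=(c_i)$ and $d=(d_i)$ are balanced. We claim that every balanced $v$ with $v\le c$ coordinatewise lies in $\N d$.

Let $v\neq0$. If $v_1=0$, then $v_3>0$, and $\sigma_3+(0,v_2,-v_3,v_4)$ is a factorization of $s_2$ different from all the $\sigma_i$. So $v_1>0$, and by symmetry all $v_i$ are positive. If $d_4>v_4$, then
$$\sigma_2+(0,d_2,0,d_4)+(v_1,-v_2,v_3,-v_4)$$
is a factorization of $s_1+s_2$ with all coordinates positive. So $d_4\le v_4$, and by symmetry $d\le v$. The claim follows by induction, applied to $v-d$. In particular, $c=Nd$ for some $N\ge1$, and all $d_i$ are positive.

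\emph{Step 3: $L=L'+\Z\delta$, so $S$ is cyclic.} Let $l\in L$. If $\sigma_1+l$ is effective, then $l\in L'$ by Step 1. Otherwise $\theta-\sigma_1-l$ is effective by Lemma \ref{lemma_duality}. Thus $(0,c_2,0,c_4)-l$ is congruent modulo $L'$ to a vector $m$ with positive coordinates, which is a factorization of $c_2n_2+c_4n_4=c_1n_1+c_3n_3$. If $m_3\ge c_3$, then $\sigma_1+m-(c_1,0,c_3,0)$ is a factorization of $s_2$ giving the edge $\{2,4\}$. So $m_3<c_3$, and by symmetry $m_i<c_i$ for all $i$. Now $(m_1,c_2-m_2,m_3,c_4-m_4)$ is balanced and bounded by $c$. By Step 2, $m-(0,c_2,0,c_4)\in\Z\delta$, whence $l\in L'+\Z\delta$.

\emph{Step 4: uniqueness.} By Step 1, $a_i$ is the least exponent for which a power of $x_i$ has two factorizations. The generator $x_{i-1}$ is the one missing from \eqref{eq_rows}. So $S$ determines the cyclic order of the generators and all $b_i,c_i$, and hence $s_2$. By Step 2 it also determines $d$, and hence $s_1$.

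\emph{Step 5: there is no Gorenstein pair.} In $R_{ij}$ we have $x_i^{a_i}=x_j^{a_j}=0$ by \eqref{eq_rows}, while smaller powers are nonzero and have a unique factorization. So $R_{ij}$ is defined by a monomial ideal having $X^{a_i}$ and $Y^{a_j}$ among its minimal generators. There is a third generator, because $x_i^{c_i}x_{i+1}^{b_{i+1}}$ and $x_i^{c_i}x_{i+2}^{c_{i+2}}$ both lie in $(x_{i-1})$.
\end{proof}

\begin{lemma}\label{lemma_converse}
If $S$ is cyclic, then there is a cyclic couple, and $q>0$.
\end{lemma}

\begin{proof}
Take $c_i=Nd_i$, $s_1=d_2n_2+d_4n_4$ and $s_2=a_1n_1+b_2n_2$. The integer $f=s_1+s_2-\sum n_i$ is represented by the vector $\theta_0=\theta-(N-1)(0,d_2,0,d_4)$. Suppose $f\in S$. Since $L=L'+\Z\delta$ and $N\delta\in L'$, the vector $\theta_0-k\delta$ is effective for some $0\le k<N$. But
$$\theta-(\theta_0-k\delta)=\big(kd_1,\ (N-1-k)d_2,\ kd_3,\ (N-1-k)d_4\big)\in\N^4,$$
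contradicting Lemma \ref{lemma_duality}. So $f\notin S$. The complex $\Delta_{s_1}$ contains both $\{1,3\}$ and $\{2,4\}$, so $\Delta_{s_2}$ contains neither. Thus $(s_1,s_2)$ is a cyclic couple.

The cycles $\eps_1-\eps_2\in K_{s_1}$ and $(\eps_1-\eps_3)(\eps_2-\eps_4)\in K_{s_2}$ have nonzero product in $\Lambda$. This product is not a boundary in $K_{s_1+s_2}$, because $f\notin S$.
\end{proof}

\subsection{Nonzero products}

\begin{prop}\label{prop_q}
Suppose that $(A_1)_{s_1}(A_2)_{s_2}\ne0$. Then $S$ is symmetric, or there is a rectangular pair, or $(s_1,s_2)$ is a cyclic couple.
\end{prop}

\begin{proof}
Since $(A_3)_{s_1+s_2}\neq0$, the monomial $F=\xi^{s_1+s_2}/(x_1x_2x_3x_4)$ is not in $R$. Choose vertices $i_0,j_0$ of $\Delta_{s_1}$ and a $2$-cycle $c\in K_{s_2}$ with $(\eps_{i_0}-\eps_{j_0})c\ne0$. The $3$-cycles of $\Lambda$ form a line, so there are scalars $\varphi_1,\dots,\varphi_4$ with
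$$(\eps_i-\eps_j)\,c=(\varphi_i-\varphi_j)\,\partial(\eps_1\eps_2\eps_3\eps_4)\qquad\text{for all }i,j.$$
Let $\{i,j,k,l\}=\{1,2,3,4\}$. Comparing coefficients of $\eps_i\eps_k\eps_l$ shows that $\eps_k\eps_l$ has coefficient $\pm(\varphi_i-\varphi_j)$ in $c$. Hence $\varphi_i\ne\varphi_j$ implies $\{k,l\}\in\Delta_{s_2}$, and then $\{i,j\}\notin\Delta_{s_1}$, because $F\notin R$.

Let $U=\{i\mid\varphi_i=\varphi_{i_0}\}$, and let $V$ be its complement. No edge of $\Delta_{s_1}$ joins $U$ to $V$. So $s_1$ has one factorization supported in $U$ and another supported in $V$, and
\begin{equation}\label{eq_split}
Fx_ix_j/\xi^{s_1}\in R\qquad\text{for all }i\in U,\ j\in V.
\end{equation}
If $U$ or $V$ is a singleton $\{i\}$, then Lemma \ref{lemma_pure} applies with $x=x_i$ and $G=Fx_i/\xi^{s_1}$.

So let $U=\{1,3\}$ and $V=\{2,4\}$. Then $\Delta_{s_2}$ contains the four edges $\{i,i+1\}$. Suppose that it also contains $\{2,4\}$. Then $Fx_1x_3/\xi^{s_1}\in R$ and $\{1,3\}\notin\Delta_{s_1}$, so $\xi^{s_1}$ is a power of $x_1$ or of $x_3$. By \eqref{eq_split}, Lemma \ref{lemma_pure} applies again. The edge $\{1,3\}$ is handled in the same way.

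We may thus assume that $\Delta_{s_2}$ is a quadrilateral, so that $\xi^{s_2}=x_i^{a_i}x_{i+1}^{b_{i+1}}$ for all $i$, with positive exponents. If $a_i>b_i$, then $x_{i-1}^{a_{i-1}}=x_i^{a_i-b_i}x_{i+1}^{b_{i+1}}$. This forces $a_{i-1}>b_{i-1}$, as otherwise $x_{i-2}x_i$ would divide $\xi^{s_2}$. So one inequality $a_i>b_i$ implies all four, and then $(s_1,s_2)$ is a cyclic couple. If $a_i<b_i$ for some $i$, we reverse the cyclic order.

In the remaining case $a_i=b_i$ for all $i$, so $x_1^{a_1}=x_3^{a_3}$ and $x_2^{a_2}=x_4^{a_4}$. Since $\Delta_{s_2}$ has no triangle, $x_1^{a_1-1}x_2^{a_2-1}\notin(x_3,x_4)$. Hence $\{x_1,x_2\}$ is rectangular.
\end{proof}

\section{The Golod property and the class of $R$}\label{sec_proofs}

We now deduce the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Proposition \ref{prop_p}, (a) is equivalent to $p>0$. By Lemmas \ref{lemma_converse} and \ref{lemma_couple}, (b) implies $q>0$ and excludes (a). In view of Theorem \ref{thm_classes}, it remains to examine the case $p=0$, $q>0$. Here there is no rectangular pair, by Proposition \ref{prop_rectangular}.

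If $S$ is symmetric, then $R$ is not a complete intersection, since $p=0$. By Theorem \ref{thm_bresinsky}, $S$ is cyclic and $\eta(S)=5$. The Tor algebra of a Gorenstein ring satisfies Poincar\'e duality \cite[Section 3.4]{BH}, so $r=5$ and $R$ is of class $\mathbf G(5)$.

If $S$ is not symmetric, then by Proposition \ref{prop_q} we have $(A_1)_{s_1}(A_2)_{s_2}\neq0$ only for a cyclic couple. By Lemma \ref{lemma_couple}, $S$ is cyclic and the couple is unique. As $\Delta_{s_1}$ has at most two components and $\Delta_{s_2}$ is a quadrilateral, both $(A_1)_{s_1}$ and $(A_2)_{s_2}$ have dimension one. Hence $q=r=1$, and $R$ is of class $\mathbf H(0,1)$.
\end{proof}

Rings of class $\mathbf G(r)$ have $p=0$ and $q=1$, so Corollary \ref{cor_avramov} follows at once.

\begin{ex}\label{example}
Let $S=\langle m,\ m+1,\ m+g-1,\ m+g\rangle$, where $g\ge8$ and $m>(g-1)^2$. For $1\le k\le g-1$, all factorizations of $(g-1)(m+k)$ have length $g-1$. Working modulo $g$, we find that there are exactly two of them, namely $(g-1-k,0,k,0)$ and $(0,g-k,0,k-1)$. Their supports are disjoint, so $\eta(S)\ge g-1\ge7$.

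First take $m=g^2-g$, $x=\xi^m$ and $y=\xi^{m+g}$. Then $xy=zw$, and $x^g=y^{g-1}$ has no further factorization. So the socle $X^g$ of $\Bbbk[X,Y]/(X^g-Y^{g-1},XY)$ survives in its quotient $R/(z,w)$. Hence $\{x,y\}$ is a Gorenstein pair, and (a) holds.

Next take $m=(g-1)^2+1$ and $(n_1,n_2,n_3,n_4)=(m+g,\ m+1,\ m,\ m+g-1)$. Define $s_1,s_2$ by
$$\xi^{s_1}=x_1x_3=x_2x_4,\qquad \xi^{s_2}=x_1^{g-1}x_2=x_2^{g-1}x_3^2=x_3^{g}x_4=x_4^{g-1}x_1 .$$
Then $s_1+s_2-\sum n_i=(g-1)m-1$. This number lies strictly between $(g-2)(m+g)$ and $(g-1)m$, so it is not in $S$. As in the proof of Lemma \ref{lemma_converse}, $(s_1,s_2)$ is a cyclic couple, and (b) holds by Lemma \ref{lemma_couple}.
\end{ex}

\begin{proof}[Proof of Theorem \ref{thm_large}]
By Theorem \ref{thm_bresinsky}, $S$ is not symmetric, and by Proposition \ref{prop_rectangular} there is no rectangular pair. In case (a), Propositions \ref{prop_p} and \ref{prop_onepair} give $p=1$. There is no cyclic couple by Lemma \ref{lemma_couple}, so Proposition \ref{prop_q} gives $q=0$. Hence $R$ is of class $\mathbf H(1,0)$. The other two cases follow from Theorem \ref{thm_main}.

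Example \ref{example} realizes $\mathbf H(1,0)$ and $\mathbf H(0,1)$ with $\eta(S)$ arbitrarily large. The semigroup $\langle20,24,25,31\rangle$ is generic with $\eta(S)=7$ \cite{PS}, so it realizes $\mathbf H(0,0)$ by \cite{GPW}.
\end{proof}

\section{Closing remarks}

The conditions in Theorems \ref{thm_main} and \ref{thm_large} do not involve $\Bbbk$. The proofs determine the class of $R$ for every semigroup without a rectangular pair. When a rectangular pair exists, we have shown that $p>0$, $\eta(S)\le6$ and $t(S)\le4$. This leaves finitely many possible Tor algebras and Poincar\'e series, but we have not determined which of them occur.

\begin{prob}\label{problem_small}
List the classes of the rings $R$ that have a rectangular pair, for each $(\eta(S),t(S))$ with $\eta(S)\le6$ and $t(S)\le4$.
\end{prob}

\end{document}
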